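\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\title[A short proof of observability for the anharmonic oscillator]
{A short proof of quantitative observability for the Schr\"odinger equation with an anharmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Huang, Wang and Wang on observability in arbitrarily small time $T$ for the Schr\"odinger equation with $H=-\frac{\mathrm d^2}{\mathrm dx^2}+|x|$. Their theorem concerns sets with thin complement and has a doubly exponential observation constant. The present proof covers every thick set and gives the constant $e^{C/T}$, whose order cannot be improved in general. We also recover their necessary condition and their half-line counterexample.

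The proof has two ingredients. The first is a weighted resolvent estimate, uniform in the spectral parameter, which comes from the equation $y''=\mu y$. The second is an iteration of this estimate, carried out before the Fourier transform in time. No information on the spectrum of $H$, no splitting into high and low frequencies and no compactness argument is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem, aim and motivation}
Consider the Schr\"odinger equation
\begin{equation}\label{eq}
\ii\partial_tu=Hu,\qquad u(0,\cdot)=u_0\in L^2(\R),\qquad H=-\frac{\mathrm d^2}{\mathrm dx^2}+|x|.
\end{equation}
Given a measurable set $E\subset\R$ and $T>0$, we ask whether all solutions satisfy
\begin{equation}\label{obs}
\int_\R|u_0(x)|^2\dd x\le C_{obs}\int_0^T\!\!\int_E|u(t,x)|^2\dd x\dd t,
\end{equation}
and how $C_{obs}$ depends on $T$. We use the following terminology.
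\begin{itemize}
\item[($\mathbf D_1$)] $E$ is \emph{observable at $T$} if \eqref{obs} holds with a finite $C_{obs}$. It is \emph{observable at some time} (\emph{at any time}) if this is so for some (for every) $T>0$.
\item[($\mathbf D_2$)] $E$ is \emph{$(\gamma,L)$-thick}, where $0<\gamma\le1$ and $L>0$, if $|E\cap I|\ge\gamma L$ for every interval $I$ of length $L$. It is \emph{thick} if this holds for some $\gamma$ and $L$.
\item[($\mathbf D_3$)] $E$ is \emph{weakly thick} if $\liminf_{x\to+\infty}x^{-1}|E\cap[-x,x]|>0$.
\item[($\mathbf D_4$)] $E$ is \emph{$\alpha$-thin}, where $\alpha>0$, if $|E\cap[x,x+1]|=O(|x|^{-\alpha})$ as $|x|\to\infty$.
\end{itemize}

\begin{remark}\label{rem-sets}
$(i)$ If the complement $E^c$ is $\alpha$-thin, then $E$ is thick. Indeed, take an integer $R\ge1$ such that $|E\cap[x,x+1]|\ge\frac12$ for $|x|\ge R$, and cut any interval of length $4R$ into unit intervals. At most $2R$ of them have their left endpoint in $(-R,R)$, so $E$ is $(\frac14,4R)$-thick.

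$(ii)$ A thick set is weakly thick, since $|E\cap[-x,x]|\ge\gamma L\lfloor 2x/L\rfloor$. A half-line is not thick.
\end{remark}

For the free equation on $\R$, thickness characterizes observability at some time, while for the potentials $x^{2m}$, $m=1,2,\dots$, weak thickness does; see \cite{HWW22}. Su, Sun and Yuan \cite{SSY} proved that thick sets are observable at any time when the potential is bounded and continuous. Prouff \cite{Pr} studied smooth subquadratic potentials through the Hamiltonian flow. Equation \eqref{eq} was treated by Huang, Wang and Wang \cite{HWW}, whose results we now recall.

\begin{remark}\label{rem-HWW}
$(i)$ By \cite[Theorem 1.3]{HWW}, if $E^c$ is $\alpha$-thin with $\alpha>\frac12$, then $E$ is observable at any time, and for $T\in(0,\frac12)$ one may take
\begin{equation}\label{old}
C_{obs}=\exp\big\{\exp[C\,\Theta_\alpha(T)]\big\},\qquad
\Theta_\alpha(T)=
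\begin{cases}
T^{-\frac32(\frac12+\frac3{2\alpha-1})}\log\frac1T,&\frac12<\alpha<1,\\[2pt]
T^{-\frac{21}4}(\log\frac1T)^{\frac{11}2},&\alpha=1,\\[2pt]
T^{-\frac{21}4}\log\frac1T,&\alpha>1,
\end{cases}
\end{equation}
with $C=C(E,\alpha)$.

$(ii)$ By \cite[Theorem 1.4]{HWW}, a set that is observable at some time is weakly thick, and the half-lines $(0,\infty)$ and $(-\infty,0)$ are observable at no time.
\end{remark}

More recently, Chen, Liu and Liu \cite[Theorem 1.2]{CLL} showed that for \eqref{eq}, observability at some time, observability at any time and thickness are equivalent. Y.~Wang \cite{Wa} extended this to the potentials $|x|^{2m}$ with $0<m<\frac12$. These proofs of sufficiency go by contradiction and give no bound for $C_{obs}$ as $T\to0$. In particular, they do not yield \eqref{old}.

\medskip
\noindent\textbf{Aim and motivation.} We want a direct proof of the results in Remark \ref{rem-HWW}, including the bound on the constant. The gaps between the eigenvalues of $H$ tend to zero, and this makes a spectral proof delicate. On the other hand, the potential $|x|$ varies by at most $L$ on any interval of length $L$. We shall see that this simple property is enough.

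\subsection{Main results}
The first theorem contains part $(i)$ of Remark \ref{rem-HWW}, and the second contains part $(ii)$.

\begin{theorem}\label{thm-suf}
Let $E$ be $(\gamma,L)$-thick. There are constants $C_1=C_1(\gamma,L)$ and $C_2=C_2(\gamma)$ such that, for every $T>0$, \eqref{obs} holds with
\begin{equation}\label{new}
C_{obs}=\frac{C_1}{T}\exp\Big(\frac{C_2L^2}{T}\Big).
\end{equation}
In particular, if $E^c$ is $\alpha$-thin with $\alpha>\frac12$, then $E$ is observable at any time, and \eqref{obs} holds with the constant \eqref{old} for $T\in(0,\frac12)$.
\end{theorem}

\begin{theorem}\label{thm-nec}
If $E$ is observable at some time for \eqref{eq}, then $E$ is thick. In particular, $E$ is weakly thick and is not a half-line.
\end{theorem}

Some comments on these statements follow.
\begin{itemize}
\item[($\mathbf a_1$)] The qualitative part of Theorem \ref{thm-suf} and the statement of Theorem \ref{thm-nec} are due to \cite{CLL}. The contributions of this paper are the proof of Theorem \ref{thm-suf} and the bound \eqref{new}, which to our knowledge is new.
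\item[($\mathbf a_2$)] Theorem \ref{thm-suf} persists when a bounded real potential is added to $H$, and the constant keeps its form; see Subsection \ref{sec-pert}.
\item[($\mathbf a_3$)] The power of $T$ in the exponent of \eqref{new} is optimal whenever $E^c$ contains an open interval; see Remark \ref{rem-sharp}.
\end{itemize}

\subsection{Strategy and further comments}
Throughout, $\|\cdot\|$ is the norm of $L^2(\R)$ and $\|\cdot\|_F$ is the norm of $L^2(F)$.

\subsubsection{Strategy to prove Theorem \ref{thm-suf}}
By an argument of Burq--Zworski \cite{BZ} and Miller \cite{Mi05}, an estimate $\|f\|\le\varepsilon\|(H-\lambda)f\|+A\|f\|_E$, valid for all real $\lambda$, gives observability in a time of order $\varepsilon$. But $\varepsilon$ cannot be arbitrarily small if $E$ has a gap, as one sees by taking $f$ supported in the gap. We get around this by changing the norm.

\emph{Step 1.} For every large integer $n$ and every $\lambda\in\R$, we construct a weight $w$ with $e^{-2n}\le w\le1$ such that
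\[
\|wf\|\le\varepsilon\|w(H-\lambda)f\|+A\|f\|_E,\qquad\varepsilon=O(n^{-2}).
\]

\emph{Step 2.} The same weight appears on both sides. We can therefore iterate $n$ times and pay the factor $e^{2n}$ for removing the weight only once. We then take the Fourier transform in time with the cutoff $\sin^n(\pi t/T)$. Each power of $H-\lambda$ becomes a derivative of the cutoff, which costs $\pi n/T$, and comes with a gain $O(n^{-2})$. The error term is absorbed when $n$ is a large multiple of $1/T$.

\subsubsection{Idea to prove Theorem \ref{thm-nec}}
On each half-line the potential is linear, so a translation changes $H$ only by a constant. A single compactly supported approximate eigenfunction can thus be moved along the half-line, and $E$ has to see all its translates.

\subsubsection{Comparison with related works}
The proof in \cite{HWW} starts from Airy asymptotics and eigenvalue gaps, derives an Ingham-type inequality for spectral clusters, and deduces observability up to a low-frequency error. This error is removed with the inequalities of Salem and Nazarov, a Vandermonde estimate and the gluing scheme of \cite{BBZ}. The proof in \cite{CLL} uses a resolvent estimate with a remainder near the turning points $|x|=\lambda$. The remainder is treated by extracting a limit of translated solutions and applying unique continuation. The weighted estimate of Step 1 has no remainder, and so all of these stages disappear. There is also an abstract criterion of Green and Kleinhenz \cite{GK} for observability at any time. It requires a resolvent estimate that decays in $\lambda$, and for \eqref{eq} such an estimate fails for some thick sets \cite{CLL}.

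Several of our ingredients are borrowed. Local estimates from measurable sets by variation of constants appear, without weights, in \cite[Section 4]{SSY} and \cite[Section 3]{CLL}. The cutoff identity used where $|x|-\lambda$ is large is standard, and it serves the same purpose in \cite{CLL}. The Fourier transform in time is used as in \cite{BZ,Mi05}. Making a Volterra operator small by an exponential weight is the device of Bielecki \cite{Bi}, and Step 1 may be seen as an elementary Carleman estimate. Cutoffs whose first $n$ derivatives grow like $(Cn)^j$ are familiar from analytic microlocal analysis \cite[Section 8.4]{Ho}. Trading integrations in $x$ against derivatives in $t$ also underlies the flatness method \cite{MRR}. What we have not met elsewhere is the iteration of a weighted resolvent estimate that is uniform in $\lambda$.

\subsection{Plan of the paper}
Section \ref{sec2} contains two lemmas on an ordinary differential equation with constant coefficients. Theorems \ref{thm-suf} and \ref{thm-nec} are proved in Sections \ref{sec3} and \ref{sec4}.

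\section{Auxiliary results and tools}\label{sec2}

As usual, $H$ is the self-adjoint operator associated with the form $\int(|f'|^2+|x||f|^2)\dd x$ on $\{f\in H^1(\R):|x|^{1/2}f\in L^2(\R)\}$. In particular, $D(H)\subset H^2_{\rm loc}(\R)$. In the two lemmas below, it is essential that no lower bound is imposed on the real number $\mu$.

\begin{lemma}\label{lem-hom}
Let $\mu\le1$, and let $F\subset[0,1]$ be measurable with $|F|\ge\gamma>0$. Every solution of $y''=\mu y$ satisfies
\[
|y(x)|\le C_\gamma e^{|x|}\|y\|_F\quad\text{for all }x\in\R,\qquad C_\gamma:=51\gamma^{-3/2}.
\]
\end{lemma}

\begin{proof}
Treating real and imaginary parts separately, we may assume that $y$ is real and not identically zero. Put $k=\max\{1,|\mu|^{1/2}\}$ and $\rho=y^2+(y'/k)^2$, so that $\rho'=2(1+\mu/k^2)yy'$. If $\mu<-1$, then $\rho'=0$. Otherwise $k=1$ and $|\rho'|\le2\rho$. In both cases
\begin{equation}\label{growth}
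e^{-2|x|}\rho(0)\le\rho(x)\le e^{2|x|}\rho(0).
\end{equation}
Normalize $\rho(0)=1$. Then $|y(x)|\le e^{|x|}$, and it remains to show that $\|y\|_F\ge1/C_\gamma$.

Let $\delta=\gamma/36$ and $Z=\{x\in[0,1]:|y(x)|\le\delta\}$. On $Z$ we have $(y'/k)^2\ge e^{-2}-\delta^2\ge\frac19$, that is, $|y'|\ge k/3$. The function $y'$ solves the same equation as $y$, so either it vanishes identically or its zeros are at least $\pi/k$ apart. Hence $[0,1]$ is a union of at most $2+k/\pi\le3k$ intervals on which $y$ is monotone. Each of them meets $Z$ in an interval of length at most $2\delta/(k/3)=6\delta/k$. Thus $|Z|\le18\delta=\gamma/2$, and
\[
\|y\|_F\ge\delta\,|F\setminus Z|^{1/2}\ge\delta\sqrt{\gamma/2}\ge1/C_\gamma.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-loc}
Let $s>0$ and $\mu\le s^2$. Let $I$ be a bounded interval containing $[a,a+\frac1s]$, and let $F\subset[a,a+\frac1s]$ be measurable with $|F|\ge\gamma/s>0$. Put $w(x)=e^{-2s|x-a|}$. Then
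\[
\|wf\|_I\le Ks^{-2}\|w(f''-\mu f)\|_I+K\|f\|_F\quad\text{for all }f\in H^2(I),
\]
where $K:=2(1+e^2C_\gamma)$ depends only on $\gamma$.
\end{lemma}

\begin{proof}
The change of variable $x\mapsto s(x-a)$ reduces the claim to the case $a=0$, $s=1$. Let $S$ solve $S''=\mu S$ with $S(0)=0$ and $S'(0)=1$. By \eqref{growth}, $|S(x)|\le e^{|x|}$. With $h=f''-\mu f$, variation of constants gives
\[
f=y+r,\qquad y''=\mu y,\qquad r(x)=\int_0^xS(x-z)h(z)\dd z.
\]
For $z$ between $0$ and $x$ we have $w(x)=e^{-2|x-z|}w(z)$. Therefore
\[
|w(x)r(x)|\le\int_Ie^{-|x-z|}\,|w(z)h(z)|\dd z,
\]
and Young's inequality yields $\|wr\|_I\le2\|wh\|_I$. Since $\|e^{-|x|}\|=1$ and $w\ge e^{-2}$ on $F$, Lemma \ref{lem-hom} gives
\[
\|wy\|_I\le C_\gamma\|y\|_F\le C_\gamma\|f\|_F+e^2C_\gamma\|wr\|_I.
\]
The lemma follows by adding the bounds for $wr$ and $wy$.
\end{proof}

\section{Proof of Theorem \ref{thm-suf}}\label{sec3}

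In this section $E$ is $(\gamma,L)$-thick, $K$ is the constant of Lemma \ref{lem-loc}, and
\[
A:=4K+2,\qquad n_0:=L\sqrt{2+2KL}.
\]

\subsection{Weighted resolvent estimate}

\begin{proposition}\label{prop}
For every integer $n\ge n_0$ and every $\lambda\in\R$, there is a measurable function $w$ on $\R$, with $e^{-2n}\le w\le1$, such that
\begin{equation}\label{res}
\|wf\|\le\frac{AL^2}{n^2}\|w(H-\lambda)f\|+A\|f\|_E\quad\text{for all }f\in D(H).
\end{equation}
\end{proposition}

\begin{proof}
Put $s=n/L$, so that $s^2\ge2+2KL$. Let
\[
q(x)=|x|-\lambda,\qquad I_j=[jL,(j+1)L],\qquad\mu_j=\min_{I_j}q\qquad(j\in\Z),
\]
and let $\Omega$ be the union of the intervals $I_j$ with $\mu_j\le s^2$. Cut each such $I_j$ into $n$ intervals of length $1/s$. By thickness, one of them, say $[a_j,a_j+\frac1s]$, meets $E$ in a set of measure at least $\gamma/s$. Disregarding the endpoints $jL$, define
\[
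w(x)=e^{-2s|x-a_j|}\ \text{ on }I_j\subset\Omega,\qquad w(x)=e^{-2n}\ \text{ on }\Omega^c.
\]
Then $e^{-2n}\le w\le1$. Let $f\in D(H)$ and $g=(H-\lambda)f=-f''+qf$.

\smallskip
\noindent\emph{Step 1. Estimate on $\Omega$.}
On $I_j\subset\Omega$ we have $f''-\mu_jf=(q-\mu_j)f-g$ and $0\le q-\mu_j\le L$. By Lemma \ref{lem-loc},
\[
\|wf\|_{I_j}\le KLs^{-2}\|wf\|_{I_j}+Ks^{-2}\|wg\|_{I_j}+K\|f\|_{E\cap I_j}.
\]
Since $KLs^{-2}\le\frac12$, the first term on the right can be absorbed. Taking the $\ell^2$ norm in $j$, we get
\begin{equation}\label{in}
\|wf\|_\Omega\le2Ks^{-2}\|wg\|+2K\|f\|_E.
\end{equation}

\noindent\emph{Step 2. Estimate on $\Omega^c$.}
Let $\theta=\min\{1,(q-s^2+1)_+\}$. On the open set $\Omega^c$ we have $q>s^2$, so $\theta=1$ and $\theta'=0$ there. Moreover $|\theta'|\le1$ almost everywhere, and $q\ge s^2-1\ge s^2/2$ wherever $\theta\ne0$. Testing $-f''+qf=g$ against $\theta^2f$, which lies in the form domain, and taking real parts, we find
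\[
\int_\R\big(|(\theta f)'|^2+q|\theta f|^2\big)\dd x=\operatorname{Re}\int_\R g\,\theta^2\bar f\dd x+\int_\R|\theta'f|^2\dd x.
\]
As $s^2\ge2$, this implies $\|\theta f\|^2\le2s^{-2}\|g\|\,\|\theta f\|+\|f\|_\Omega^2$, and hence
\[
\|f\|_{\Omega^c}\le\|\theta f\|\le2s^{-2}\|g\|+\|f\|_\Omega.
\]
Now multiply by $e^{-2n}$, which equals $w$ on $\Omega^c$ and is at most $w$ everywhere:
\begin{equation}\label{out}
\|wf\|_{\Omega^c}\le2s^{-2}\|wg\|+\|wf\|_\Omega.
\end{equation}
By \eqref{in} and \eqref{out}, $\|wf\|\le(4K+2)s^{-2}\|wg\|+4K\|f\|_E$, which proves \eqref{res}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-suf}}\label{sec-proof}
Fix $T>0$ and set
\begin{equation}\label{choice}
n=\Big\lceil n_0+\frac{30\pi AL^2}{T}\Big\rceil,\qquad\varepsilon=\frac{AL^2}{n^2},\qquad\text{so that}\qquad\varepsilon\,\frac{\pi n}{T}\le\frac1{30}.
\end{equation}

\noindent\emph{Step 1. Iteration.}
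Let $\lambda\in\R$ and $f\in D(H^n)$. Apply \eqref{res} successively to $f$, $(H-\lambda)f$, \dots, $(H-\lambda)^{n-1}f$, and only then use $e^{-2n}\le w\le1$. This gives
\begin{equation}\label{iter}
e^{-2n}\|f\|\le\varepsilon^n\|(H-\lambda)^nf\|+A\sum_{j=0}^{n-1}\varepsilon^j\|(H-\lambda)^jf\|_E.
\end{equation}
The weight, which depended on $\lambda$, no longer appears.

\smallskip
\noindent\emph{Step 2. Fourier transform in time.}
Let $\chi(t)=\sin^n(\pi t/T)$. By the product rule, $\chi^{(j)}$ is a sum of $n^j$ terms, each bounded by $(\pi/T)^j$. Also, $\chi\ge2^{-n}$ on $[\frac T6,\frac{5T}6]$. In view of \eqref{choice},
\begin{equation}\label{chi}
\varepsilon^j|\chi^{(j)}|\le30^{-j},\qquad\|\chi\|_{L^2(0,T)}\ge\tfrac34\,2^{-n}\sqrt T.
\end{equation}

By density, it suffices to prove \eqref{obs} for $u_0\in D(H^n)$. Let $u(t)=e^{-\ii tH}u_0$ and
\[
f_\lambda=\frac1{\sqrt{2\pi}}\int_0^T\chi(t)e^{\ii\lambda t}u(t)\dd t\in D(H^n).
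\]
We have $(H-\lambda)(e^{\ii\lambda t}u)=\ii\partial_t(e^{\ii\lambda t}u)$, and $\chi,\chi',\dots,\chi^{(n-1)}$ vanish at $0$ and $T$. Integration by parts therefore gives
\[
(H-\lambda)^jf_\lambda=\frac{(-\ii)^j}{\sqrt{2\pi}}\int_0^T\chi^{(j)}(t)e^{\ii\lambda t}u(t)\dd t,\qquad0\le j\le n.
\]
By Plancherel's theorem, both for $F=\R$ and for $F=E$,
\begin{equation}\label{planch}
\int_\R\|(H-\lambda)^jf_\lambda\|_F^2\dd\lambda=\int_0^T|\chi^{(j)}(t)|^2\,\|u(t)\|_F^2\dd t.
\end{equation}
Apply \eqref{iter} to $f_\lambda$ and take the $L^2$ norm in $\lambda$. Using the triangle inequality, \eqref{planch}, \eqref{chi} and $\|u(t)\|=\|u_0\|$, we obtain
\[
\tfrac34(2e^2)^{-n}\sqrt T\,\|u_0\|\le30^{-n}\sqrt T\,\|u_0\|+2A\Big(\int_0^T\|u(t)\|_E^2\dd t\Big)^{1/2}.
\]
Since $2e^2<15$ and $30^{-n}\le\frac12\,15^{-n}$, it follows that
\[
\|u_0\|^2\le\frac{64A^2\,15^{2n}}{T}\int_0^T\|u(t)\|_E^2\dd t.
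\]
By \eqref{choice}, this proves \eqref{new} with $C_1=64A^2\,15^{2n_0+2}$ and $C_2=60\pi A\log15$.

Finally, let $E^c$ be $\alpha$-thin with $\alpha>\frac12$. By Remark \ref{rem-sets}, $E$ is thick, so it is observable at any time. For $T\in(0,\frac12)$, the constant \eqref{new} is at most $e^{C'/T}$ with $C'=C'(E)$, while $\Theta_\alpha(T)\ge(\log2)^{11/2}\,T^{-1}$ in all three cases. Hence \eqref{new} is bounded by \eqref{old} for a suitable $C$. \qed

\subsection{Perturbation with a bounded potential}\label{sec-pert}
The following result contains \cite[Theorem 3.10]{HWW} and adds an explicit constant to it.

\begin{theorem}
Let $V\in L^\infty(\R)$ be real-valued. Then Theorem \ref{thm-suf} holds for $H+V$ in place of $H$, where $C_1$ and $C$ now depend also on $\|V\|_{L^\infty}$.
\end{theorem}

\begin{proof}
Insert $\|w(H-\lambda)f\|\le\|w(H+V-\lambda)f\|+\|V\|_{L^\infty}\|wf\|$ into \eqref{res}. The last term is absorbed once $n^2\ge2AL^2\|V\|_{L^\infty}$. Thus Proposition \ref{prop} holds for $H+V$, with $2A$ in place of $A$ and a larger $n_0$. Subsection \ref{sec-proof} uses only this proposition and self-adjointness.
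\end{proof}

\section{Observability at some time and the proof of Theorem \ref{thm-nec}}\label{sec4}

The argument below is a stationary version of the translation argument in \cite{CLL}. It combines the easy half of the resolvent criterion \cite[Theorem 5.1]{Mi05} with the usual Fourier representation of the Stark operator \cite{AH}. We derive both.

\begin{proof}[Proof of Theorem \ref{thm-nec}]
Suppose that \eqref{obs} holds, and put $M=(TC_{obs})^{1/2}$. For $f\in D(H)$, $\lambda\in\R$ and $t\ge0$ we have $\|e^{-\ii tH}f-e^{-\ii t\lambda}f\|\le t\|(H-\lambda)f\|$. Hence \eqref{obs} implies
\begin{equation}\label{hautus}
\|f\|\le M\|f\|_E+MT\|(H-\lambda)f\|.
\end{equation}

The Fourier transform turns $P=-\frac{\mathrm d^2}{\mathrm dx^2}+x$ into $\xi^2+\ii\frac{\mathrm d}{\mathrm d\xi}$. So if $\widehat\phi(\xi)=e^{\ii\xi^3/3}\psi(\xi)$ with $0\ne\psi\in C_c^\infty(\R)$, then $\|P\phi\|/\|\phi\|=\|\psi'\|/\|\psi\|$. This ratio can be made arbitrarily small by dilating $\psi$. Since $C_c^\infty(\R)$ is dense in the Schwartz space, there are $R>0$ and $\phi\in C_c^\infty(-R,R)$ with $\|\phi\|=1$ and $\|P\phi\|\le(2MT)^{-1}$.

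For $a\ge R$, the function $f=\phi(\cdot-a)$ is supported in $(0,\infty)$, and so $(H-a)f=(P\phi)(\cdot-a)$. By \eqref{hautus}, $\|f\|_E\ge(2M)^{-1}$. Consequently
\[
|E\cap[a-R,a+R]|\ge(2M\|\phi\|_{L^\infty})^{-2}.
\]
Since $H$ commutes with the reflection $x\mapsto-x$, the same bound holds for $a\le-R$. Every interval of length $4R$ contains some $[a-R,a+R]$ with $|a|\ge R$, so $E$ is thick. The remaining assertions follow from Remark \ref{rem-sets}\,$(ii)$.
\end{proof}

\begin{remark}\label{rem-sharp}
If $E^c$ contains a nonempty open interval, then \eqref{obs} forces $C_{obs}\ge e^{c/T}$ for some $c>0$ and all small $T$. Lower bounds of this type are known on compact manifolds \cite{Mi04}. Here is a direct proof for \eqref{eq}, in which all constants depend only on the interval.

By symmetry we may assume that $J=[a,a+\ell]\subset E^c$ with $a,\ell>0$. For $n\ge1$, let $u_0=\mathbf 1_J\sin^{2n}(\pi(x-a)/\ell)$. Then $u_0\in D(H^n)$ and $\|u_0\|\ge4^{-n}\sqrt{2\ell/3}$. Put $b=\max\{2,2\pi/\ell\}$. On $J$ we have $(Hh)^{(j)}=-h^{(j+2)}+xh^{(j)}+jh^{(j-1)}$, so induction on $m$ gives
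\[
|(H^mu_0)^{(j)}|\le(Cn^2)^m(bn)^j\quad\text{for }j+2m\le2n.
\]
The Taylor polynomial of degree $n-1$ of $t\mapsto e^{-\ii tH}u_0$ at $t=0$ is supported in $J$. Hence, for $0\le t\le T$,
\[
\|e^{-\ii tH}u_0\|_E\le\frac{T^n}{n!}\|H^nu_0\|\le(C'nT)^n\|u_0\|.
\]
For small $T$, the choice $n=\lfloor(eC'T)^{-1}\rfloor$ yields $C_{obs}\ge e^{2n}/T\ge e^{c/T}$.
\end{remark}

\end{document}
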